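\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Var}{\operatorname{Var}}

\title{Sharp Laws for Sample and Hold Errors\\ in Chaotic Maps with Uniform Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effect of sample and hold errors on the statistics of the Bernoulli shift, the tent map and the tailed tent map has been assessed through simulations and order-of-magnitude bounds. We derive its asymptotic laws, constants included. We prove that a slope error $\mu$ costs every piecewise Lipschitz map with uniform density a density error of order at least $|\mu|\log(1/|\mu|)$. We also give a three-branch map whose cumulative distribution is off by only $O(|\mu|(\log\log(1/|\mu|))^2)$.
\end{abstract}

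\section{Introduction}

A chaotic source in silicon is usually a loop made of a nonlinear block and an analog memory. The memory consists of sample and hold (S/H) stages, so the state picks up a small slope error and a small offset at every cycle.

Callegari and Rovatti \cite{CR} modelled these errors for three maps with a uniform probability density function (PDF). They treated robustness and the invariant set analytically. For the errors on the PDF and on the cumulative distribution function (CDF) they relied on simulation, which favoured the tailed tent map \cite{CSL}. Later circuit studies addressed the stability and numerical estimation of the density \cite{Add} and immunity to additive noise \cite{PRS}.

In ergodic theory, a perturbation of size $\delta$ is known to move a stable density by $O(\delta\log(1/\delta))$ in $L_1$ \cite{Kel,KL,KHK}. This order is attained along special sequences of tent maps \cite{Bal,Maz}. The finest results are the central limit theorem of de Lima and Smania \cite{dLS} and the law of the iterated logarithm of Contreras and P\'erez \cite{CP}. Both express the response as a sum along the critical orbit, an idea that we use too. They concern one observable at a typical parameter, so they determine neither the $L_1$ error nor the behaviour of a prescribed map.

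In this paper the PDF and CDF errors of the three maps of \cite{CR} are obtained with their exact leading constants. For maps of constant slope the remainder is linear in the slope error, which exposes a second, doubly logarithmic term. We then pass from individual maps to design limits. The PDF error has a floor that holds for all maps with uniform density and all small errors, and its constant is sharp under a mixing condition. The CDF error has no floor of that order: it is set by how evenly one orbit is spread, and the designer can choose that orbit. To our knowledge the constants, the floor and the resulting designs are new.

\section{Maps under study}

The Bernoulli shift (BS), the tent map (TM) and the tailed tent map (TTM) are, on $[0,1]$,
\begin{gather*}
M(x)=2x \bmod 1,\qquad M(x)=1-|2x-1|,\\
M(x)=\begin{cases}2x+t&0\le x\le c,\\ 2-t-2x& c\le x\le p,\\ 1-x& p\le x\le 1,\end{cases}
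\end{gather*}
where $0<t<1/2$, $c=(1-t)/2$ and $p=1-t$. To these we add the classical map
\[
M(x)=2x+\xi \bmod 1,\qquad 0<\xi<1,
\]
called here the rotated Bernoulli shift (RBS). All four preserve the Lebesgue measure $\lambda$ on $[0,1]$. As in \cite{CR}, the outer branches are continued linearly beyond $[0,1]$.

\section{Model of sample and hold errors}

We keep the model of \cite{CR}, writing $\mu$ for the slope error and $\sigma$ for the normalized offset. The loop iterates
\[
F=S\circ M,\qquad S(x)=(1+\mu)x+\sigma-\mu/2 .
\]
Logarithms are in base 2 unless marked, and
\[
g=1+\mu,\qquad \beta=2g,\qquad \delta=\max(|\mu|,2|\sigma|),\qquad L=\log(1/|\mu|).
\]
For the BS we require $\mu<-2|\sigma|$ and for the TM $\mu<0$, which are the allowable regions found in \cite{CR}. For the TTM and the RBS, $\mu$ may have either sign.

Except in Theorem~\ref{t:floor}, limits are taken as $\mu\to0$ with $|\sigma|\le K|\mu|$, for any fixed $K$. The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on $K$ and on the map.

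\section{Measures of implementation error}

\paragraph{Invariant set.}
If the implemented system lives on the interval $[\tilde x_l,\tilde x_h]$, the error on the invariant set (IS) is $\epsilon_b=|\tilde x_l|+|\tilde x_h-1|$. Rescaling the IS to $[0,1]$ turns $F$ into a map $G$. Let $h$ be the invariant density of $G$. Let $P$ and $P_0$ be the Perron--Frobenius operators of $G$ and $M$, which carry a density one step forward.

\paragraph{PDF.}
The normalized PDF error of \cite{CR} is $\epsilon_\psi=\|h-1\|_1$. For measures, $\|\cdot\|$ is the total variation norm, which equals the $L_1$ norm on densities. The uniform law on the IS is within $2\epsilon_b$ of $\lambda$. Hence the invariant law $\nu$ of $F$ satisfies
\begin{equation}\label{e:norm}
\bigl|\,\epsilon_\psi-\|\nu-\lambda\|\,\bigr|\le2\epsilon_b .
\end{equation}

\paragraph{CDF.}
The normalized CDF error of \cite{CR} is
\[
\epsilon_\Psi=\|h-1\|_W,\qquad \|f\|_W=\int_0^1\Bigl|\int_0^xf\Bigr|\,dx\le\|f\|_1 .
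\]
Two probability measures on an interval of length $\ell$ are at most $\ell$ apart in this norm. Also $|\int\varphi\,(h-1)|\le\epsilon_\Psi$ for every 1-Lipschitz $\varphi$.

\medskip
We write $\chi_I$ for the indicator of $I$, and $\Var f$ for the essential variation of $f$ extended by zero to $\mathbb R$. Note that $\Var(f\chi_I)\le\Var f$ for every interval $I$.

\section{Results and analysis}

Table~\ref{tab} collects the laws proved in this section.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
map & $\epsilon_\psi/|\mu|$ & $\epsilon_\Psi/|\mu|$\\
\hline
BS & $2(L-\log L)+O(1)$ & $(1/4+\sigma^2/\mu^2)L+O(1)$\\
TM & $2(L-\log L)+O(1)$ & $L/2+O(1)$\\
TTM, $t=10\%$ & $20L/9+o(L)$ & $L/18+o(L)$\\
RBS, Levin's $\xi$ & $2(L-\log L)+O(1)$ & $O(\log^2L)$\\
\hline
\end{tabular}
\caption{\label{tab} PDF and CDF errors per unit of slope error.}
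\end{table}

\paragraph{Robustness and invariant set.}
For the BS we have $S([0,1])\subset[0,1]$. For the RBS the continued map equals $2x+\xi\bmod1$ on a neighbourhood of $[0,1]$. In both cases $S([0,1])$ is invariant and
\begin{equation}\label{e:mod}
G(x)=M(S(x))=\beta x+\alpha\bmod 1,\qquad \alpha=\xi+2\sigma-\mu,
\end{equation}
with $\xi=0$ for the BS.

For the TM and the TTM the IS is $[F(S(1)),S(1)]$. The TM gives
\begin{equation}\label{e:tent}
G(x)=\min\{\beta x+2-\beta,\ \beta(1-x)\},
\end{equation}
whatever the offset. For the TTM the lower end of the IS is $O(\delta)$ and is sent to $t+O(\delta)$, so the interval is invariant for all small errors. The map $G$ is continuous, with slopes $\beta,-\beta,-g$ and breakpoints $c',p'$ within $O(\delta)$ of $c,p$. Moreover $G(c')=1$ and $G(1)=0$. Adding the three branches gives
\[
P1=g^{-1}+\beta^{-1}\bigl(\chi_{[G(0),1]}-\chi_{[G(p'),1]}\bigr).
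\]
Since $\int P1=1$, we get $G(p')-G(0)=2\mu$. Therefore
\begin{equation}\label{e:seed}
P1-1=\frac{\mu}{g}\,(\rho-1),
\end{equation}
where $\rho$ is the uniform density on an interval of length $2|\mu|$ within $O(\delta)$ of $t$.

For all four maps $\epsilon_b=O(\delta)$. For the TTM and the RBS, $\mu=0$ gives $P1=1$, so a small offset alone causes no PDF or CDF error.

\paragraph{A floor for the PDF error.}
The first result holds for any shape of the map, inside or outside its ideal IS.

\begin{theorem}\label{t:floor}
Let $M:\mathbb R\to\mathbb R$ preserve $\lambda$ and be Lipschitz, with constant $\Lambda>1$, on each of finitely many intervals covering $\mathbb R$. Let $\nu$ be any invariant probability measure of $F=S\circ M$. As $\delta\to0$:
\begin{enumerate}
\item[(a)] $\|\nu-\lambda\|\ge(1-o(1))\,|\mu|\log_\Lambda(1/\delta)$.
\item[(b)] If $2|\sigma|\le|\mu|$ and $\|F_*^m\lambda-\nu\|=O(\mu)$ for some $m=|\mu|^{-o(1)}$, then
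\[
\|\nu-\lambda\|\ge(2-o(1))\,|\mu|\log_\Lambda(1/|\mu|).
\]
\end{enumerate}
By \eqref{e:norm}, the same bounds hold for $\epsilon_\psi+2\epsilon_b$.
\end{theorem}

\begin{proof}
Since $F_*\lambda=S_*\lambda$, the signed measure $\kappa=\lambda-gF_*\lambda$ has density $\chi_{[0,1]}-\chi_{S([0,1])}$. It has total mass $1-g$ and lives on a set $A$ of length at most $\delta$. For every $j$,
\begin{equation}\label{e:tele}
\lambda-g^jF_*^j\lambda=\sum_{n<j}g^nF_*^n\kappa .
\end{equation}
In case (a) put $m=\lceil\log_\Lambda(1/\delta)\rceil$. In case (b) we may assume that $m$ is at least this large, because $F_*$ does not increase distances. Set
\[
N=\lfloor\log_\Lambda(1/(m\delta))\rfloor=(1-o(1))\log_\Lambda(1/\delta),\qquad U=\bigcup_{n<N}F^n(A).
\]
Then $\lambda(U)\le\delta\sum_{n<N}(g\Lambda)^n=O(1/m)$.

(a) For $j=N$ the right side of \eqref{e:tele} vanishes on the complement $U^c$. Hence
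\[
|g^{-N}-1|\,\lambda(U^c)=|F_*^N\lambda(U^c)-\lambda(U^c)|\le\tfrac12\|F_*^N\lambda-\lambda\|\le\|\nu-\lambda\| .
\]
The last step uses $F_*^N\lambda-\lambda=F_*^N(\lambda-\nu)+(\nu-\lambda)$. The left side is $(1-o(1))N|\mu|$.

(b) Now $[0,1]$ and $S([0,1])$ are nested, so all terms on the right of \eqref{e:tele} have the same sign. Take $j=m$ and keep the first $N$ terms, which live on $U$:
\[
|\lambda(U)-g^mF_*^m\lambda(U)|\ge|1-g^N| .
\]
Here $g^m=1+O(m\mu)\to1$ and $(1-g^m)\lambda(U)=O(\mu)$. The hypothesis on $m$ then gives $|\lambda(U)-\nu(U)|\ge(1-o(1))N|\mu|$, and $\|\nu-\lambda\|$ is at least twice this.
\end{proof}

By Lemma~\ref{l:mix} below, the TM meets the mixing condition in (b) with $m=O(L)$. The next theorem thus shows that the constant 2 cannot be raised.

\paragraph{PDF and CDF of the maps with constant slope.}
Let $\Delta(n)$ be the supremum, over arcs $I$ of the circle $\mathbb R/\mathbb Z$, of
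$\bigl|\#\{1\le j\le n:2^j\xi\in I\}-n|I|\bigr|$.
Levin constructed an explicit $\xi$ with $\Delta(n)=O(\log^2n)$; see \cite[Theorem~2]{Lev} and \cite[Theorem~1]{BC}.

\begin{theorem}\label{t:const}
For the BS, the TM and every RBS,
\begin{equation}\label{e:pdf}
\epsilon_\psi=2|\mu|(L-\log L)+O(\mu).
\end{equation}
The CDF error is $(\frac14+\sigma^2/\mu^2)|\mu|L+O(\mu)$ for the BS and $\frac12|\mu|L+O(\mu)$ for the TM. For the RBS with Levin's $\xi$,
\begin{equation}\label{e:up}
\epsilon_\Psi\le\sup_x\Bigl|\int_0^x(h-1)\Bigr|=O(|\mu|\log^2L),
\end{equation}
while for every $\xi$
\begin{equation}\label{e:low}
\limsup_{\mu\to0}\frac{\epsilon_\Psi}{|\mu|\log L}\ge\frac1{16}.
\end{equation}
\end{theorem}

\begin{proof}
Put $N=\lfloor L\rfloor-3$ and $u_n=G^n(0)$. We first show that
\begin{equation}\label{e:star}
h-1=\mu\sum_{n=1}^N(\rho_n-1)+O(\mu)\quad\text{in }L_1 .
\end{equation}
Here $\rho_n$ is the uniform density on an arc $I_n$ with an end at $u_n$, whose length $\ell_n$ lies between $C^{-1}2^{n-N}$ and $C2^{n-N}$.

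\emph{Expansion for the BS and the RBS.}
Let $v_n=G^n(1)$. The invariant density of \eqref{e:mod} is unique \cite{Hof} and is a multiple of Parry's function \cite{Par}
\[
H=\sum_{n\ge0}\beta^{-n}\bigl(\chi_{[0,v_n)}-\chi_{[0,u_n)}\bigr).
\]
(Indeed $P$ sends each term to the next plus a constant. So $PH-H$ is constant, and it vanishes because $P$ preserves integrals.)

Let $s$ be the sign of $\mu$. For $n\ge1$ let $I_n$ run from $u_n$ to $v_n$ in direction $s$. Then, for some $e_n\in\{0,s\}$,
\[
v_n-u_n=s\ell_n-e_n,\qquad \chi_{[0,v_n)}-\chi_{[0,u_n)}=s\chi_{I_n}-e_n .
\]
We have $\ell_1=2|\mu|$ and $v_{n+1}-u_{n+1}\equiv\beta(v_n-u_n)$ modulo 1. So $\ell_{n+1}=\beta\ell_n-2|\mu|e_n$ as long as this number lies in $(0,1)$. The recursion solves to
\begin{equation}\label{e:len}
\ell_n=\frac{|\mu|}{g}\,\gamma_n\beta^n,\qquad \gamma_n=1-\sum_{1\le j<n}\beta^{-j}e_j .
\end{equation}
If $\mu<0$ then $1\le\gamma_n\le3$. If $\mu>0$ then $\xi\ne0$, so $e_1=0$ and $\frac12\le\gamma_n\le1$. By induction, \eqref{e:len} holds with $\ell_n<\frac12$ for all $n\le N$.

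Since $\beta^{-N}=O(\mu)$, we obtain, uniformly on $[0,1]$,
\[
H=\gamma_{N+1}+\frac{\mu}{g}\sum_{n=1}^N\gamma_n\rho_n+O(\mu).
\]
Its integral is $Z=\gamma_{N+1}+O(\mu L)$, and $\gamma_n/(gZ)=1+O(\beta^{-n}+|\mu|L)$. These errors have a bounded sum over $n\le N$. Hence $h-1=(H-Z)/Z$ has the form \eqref{e:star}.

\emph{Expansion for the TM.}
The invariant density of \eqref{e:tent} is unique \cite{LY}. It is a multiple of $H=\sum_{n\ge0}\chi_{[u_n,1]}/\prod_{j<n}G'(u_j)$, with either slope used at the peak \cite{ITN}. This is checked as above, from $P\chi_{[u,1]}=\beta^{-1}+\chi_{[G(u),1]}/G'(u)$.

For $n\le N$ the point $u_n=2|\mu|(\beta^n-1)/(\beta-1)$ lies on the rising branch. With $I_n=[0,u_n]$,
\[
H=\sum_{n=0}^N\beta^{-n}-\sum_{n=1}^N\beta^{-n}u_n\rho_n+O(\mu).
\]
Thus $Z=2+O(\mu L)$ and $\beta^{-n}u_n/Z=|\mu|(1+O(\beta^{-n}+|\mu|L))$. This gives \eqref{e:star} again.

\emph{PDF error.}
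Let $V=\sum_{n=1}^N\rho_n$, so that $\|V-N\|_1=2\int(V-N)^+$. Since $\rho_n\le C2^{N-n}$, there is $N'=N-\log N+O(1)$ with $\sum_{n>N'}\rho_n\le N$ everywhere. Then $(V-N)^+\le\sum_{n\le N'}\rho_n$, whose integral is $N'$.

Conversely, $U=\bigcup_{n\le N'}I_n$ has length $O(1/N)$, so $\int_U(V-N)\ge N'-O(1)$. Therefore $\|V-N\|_1=2N'+O(1)$, which is \eqref{e:pdf}.

\emph{CDF error of the BS and the TM.}
For the BS and $n\le N$,
\[
u_n=\alpha\,\frac{\beta^n-1}{\beta-1},\qquad 1-v_n=(2|\mu|-\alpha)\,\frac{\beta^n-1}{\beta-1},\qquad I_n=[0,u_n]\cup[v_n,1].
\]
So $\rho_n$ has mass $w=\alpha/(2|\mu|)=\frac12+\sigma/|\mu|$ within $\ell_n$ of 0, and the rest within $\ell_n$ of 1. For the TM the same holds with $w=1$. As $\sum\ell_n=O(1)$,
\[
\epsilon_\Psi=|\mu|N\int_0^1|w-x|\,dx+O(\mu)=|\mu|L\Bigl(\tfrac14+\bigl(w-\tfrac12\bigr)^2\Bigr)+O(\mu).
\]

\emph{CDF error of the RBS, upper bound.}
On the circle, $M$ is 2-Lipschitz and differs from $G$ by $O(\mu)$. Hence $I_n$ lies within $C2^{n-N}$ of $M^n(0)=2^n\xi-\xi$. For $n\le N'$ this distance is at most $C/N$.

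So $\sum_{n\le N'}\int_0^x\rho_n$ is bracketed by the numbers of points $M^n(0)$ in the arc $[0,x]$ shortened or lengthened by $C/N$ at each end. It therefore equals $N'x+O(\Delta(N')+1)$. The other terms of \eqref{e:star} number $O(\log L)$, and each contributes at most $|\mu|$. This proves \eqref{e:up}.

\emph{CDF error of the RBS, lower bound.}
Let $E_N$ be the supremum of $|\sum_{n=1}^N(\varphi(2^n\xi)-\int\varphi)|$ over 1-Lipschitz functions $\varphi$ on the circle. Integrating \eqref{e:star} against $\varphi(x+\xi)-\varphi(0)$ gives $\epsilon_\Psi\ge|\mu|(E_N-C)$. As $\mu\to0$, $N$ takes every large value. It is thus enough to show that $E_N\le a\log N$ for all large $N$ forces $a\ge1/16$.

Let $d(y)$ be the distance from $y$ to $\mathbb Z$, and $\eta=N^{-1/2}\log N$. The function $(\eta-d)^+$ has integral $\eta^2$, and $N\eta^2>a\log N$ for large $N$. Hence $d(2^n\xi)<\eta$ for some $n\le N$.

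The orbit then lingers near 0: with $k=\lfloor\log(1/\eta)\rfloor$ we have $\sum_{j<k}d(2^{n+j}\xi)\le1$. Since $\int d=\frac14$,
\[
k/4-1\le E_{n-1}+E_{n+k-1}\le2a\log N+O(1).
\]
Finally $k\sim\frac12\log N$, so $a\ge1/16$.
\end{proof}

\paragraph{PDF and CDF of the tailed tent map.}
The TTM has a branch of unit slope, and its breakpoint $p$ may be periodic, as happens for $t=10\%$. We therefore check first that it mixes at a rate that is stable under errors.

\begin{lemma}\label{l:mix}
For the TTM, and for the TM ($t=0$), there is $\theta\in(0,1)$ such that for small $\delta$ the density $h$ is unique and
\begin{equation}\label{e:mix}
\Var\Bigl(P^nf-h\!\int\! f\Bigr)\le C\theta^n\Var f,\qquad \Var h\le C .
\end{equation}
The same holds for $P_0$ with $h=1$, and $\|(P-P_0)f\|_1\le C\delta\Var f$.
\end{lemma}

\begin{proof}
The last bound holds because the domains and the coefficients of the affine branches move by $O(\delta)$. Given this bound, the Keller--Liverani theorem \cite[Corollary~2]{KL} yields the rest from two facts:
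\begin{enumerate}
\item[(i)] $\Var Pf\le C\Var f$ and, for some $k$, $\Var P^kf\le\frac12\Var f+C\|f\|_1$, uniformly for small $\delta$;
\item[(ii)] the only eigenfunctions of $P_0$ with bounded variation and an eigenvalue of modulus one are the constants.
\end{enumerate}

(i) The first inequality follows branch by branch. For the second, let $\omega(x)$ be the sum of $1/|\text{slope}|$ over the closed branches of $M$ that contain $x$. Thus $\omega(c)=1$; if $t>0$, $\omega(p)=\frac32$ and $\omega=1$ on $(p,1]$; and $\omega=\frac12$ elsewhere.

We have $c\mapsto1\mapsto0$, and $[p,1]$ maps into $[0,t]$ with $t<p$. So every orbit splits into blocks of at most four points, each ending at its first point of weight $\frac12$. The product of $\omega$ over a block is at most $\frac34$. Choose $k$ such that $\prod_{n<k}\omega(M^nz)\le\frac15$ for all $z$.

For $x$ near $z$ and $\delta$ small, the continuity of $M$ forces $G^n(x)$, $n<k$, to use one of the branches counted in $\omega(M^nz)$. By compactness, $[0,1]$ has a fixed finite partition into intervals $I$ such that the branches of $G^k$ meeting $I$ have $\sum1/|\text{slope}|\le g^{-k}/5\le\frac14$. Hence
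\[
\Var P^kf\le\tfrac14\sum_I\Var(f\chi_I)\le\tfrac12\Var f+\frac{\|f\|_1}{2\min|I|}.
\]

(ii) On $L_2$, $P_0$ is the adjoint of the isometry $f\mapsto f\circ M$. So $P_0f=\zeta f$ with $|\zeta|=1$ implies $f\circ M=\bar\zeta f$, and $f\circ M$ has the same variation on $(0,1)$ as $f$. But $M$ maps $(c,1)$ onto $(0,1)$ and $(0,c)$ onto $(t,1)$, so $f$ is constant on $(t,1)$. If $t>0$, the image of $(t,1)$ contains a neighbourhood of $(0,t]$, and $f$ is constant there too.
\end{proof}

Call $t$ \emph{exceptional} if $p$ is periodic under $M$ and the return to $p$ preserves orientation. Such tails are rational. Indeed $M^n(t)=a_n+b_nt$ with integer coefficients, where $b_0=1$ and each step replaces $b$ by $\pm(2b+1)$ or $-b$. The first step is of the former kind, so $|b_n|\ge3$ for $n\ge1$, and $M^n(t)=1-t$ makes $t$ rational.

Let $x_n=M^n(t)$, let $A_n$ be the modulus of the right derivative of $M^n$ at $t$, and set
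\[
T=\min\{n:A_n\ge1/|\mu|\}.
\]
The tail is never used twice in a row. So $A_n\le A_{n+1}\le2A_n\le A_{n+2}$ and $L\le T\le2L+2$.

\begin{theorem}\label{t:ttm}
For the TTM with any non-exceptional tail,
\[
\epsilon_\psi=(2+o(1))\,|\mu|T,\qquad
\epsilon_\Psi=|\mu|\int_0^1\bigl|\#\{n<T:x_n\le x\}-Tx\bigr|\,dx+o(\mu L).
\]
\end{theorem}

\begin{proof}
By \eqref{e:seed} and \eqref{e:mix}, $h-1=(\mu/g)\sum_{n\ge0}P^n(\rho-1)$, with $\Var\rho=1/|\mu|$.

\emph{Passage to the ideal map.}
Take $n_0=O(\log L)$ with $\theta^{n_0}\le L^{-2}$, and let $f=P^{n_0}\rho$. Telescoping and Lemma~\ref{l:mix} give
\[
\|P^nf-P_0^nf\|_1\le C|\mu|\sum_{j<n}\Var P^{n_0+j}\rho\le C(L^{-2}+n|\mu|).
\]
Also $\|P^n1-1\|_1\le Cn|\mu|$ by \eqref{e:seed}. We use these bounds for $n\le CL$. By \eqref{e:mix}, the later terms add up to $O(1)$ for both $P$ and $P_0$. Hence
\begin{equation}\label{e:ideal}
h-1=\mu\sum_{n\ge0}(P_0^nf-1)+O(\mu\log L)\quad\text{in }L_1 .
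\end{equation}
Moreover $\Var f\le C/|\mu|$. Since $M$ is 2-Lipschitz and $|G-M|\le C|\mu|$, the density $f$ lives on an interval $J\ni x_{n_0}$ with $|J|\le C2^{n_0}|\mu|\le L^C|\mu|$.

\emph{Growth of $J$.}
Fix $k>4$. At any point, the moduli of the two one-sided derivatives of $M^k$ differ by a factor at most 2. To see this, note that only visits to $p$ can make them differ. If $p$ is not periodic, it is visited at most once. If it is periodic, each one-sided orbit changes side at every return, so the numbers of steps on the tail differ by at most one.

Let $\eta$ be less than the length of the shortest branch of $M^k$. Suppose that $|M^{ik}J|<\eta$ for all $i<j$. Then $M^{jk}$ has at most $2^j$ branches on $J$, and the moduli of their slopes are within a factor $2^j$ of $A_{n_0+jk}/A_{n_0}$.

Let $m$ be the largest multiple of $k$ with $n_0+m\le(1-4/k)T$. For $jk\le m$ we have $A_{n_0+jk}\le4\cdot2^{-2T/k}/|\mu|$. By induction on $j$, for small $\mu$,
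\[
|M^{jk}J|\le4L^C2^{-T/k}<\eta .
\]
In particular $\sum_{n\le m}|M^nJ|=o(1)$.

\emph{Late terms.}
Since $A_{n_0+m}\ge2^{-4T/k-k}/|\mu|$, summing over the branches of $M^m$ on $J$ gives
\[
\Var P_0^mf\le2^{2m/k}\,\frac{A_{n_0}}{A_{n_0+m}}\,\Var f\le L^C\,2^{6T/k+k}.
\]
By \eqref{e:mix},
\[
\sum_{n\ge m}\|P_0^nf-1\|_1\le\sum_{i\ge0}\min\bigl(2,\,C\theta^i\Var P_0^mf\bigr)\le CT/k+o(T),
\]
with $C$ independent of $k$.

\emph{Early terms.}
The function $V=\sum_{n<m}P_0^nf\ge0$ has integral $m$ and lives on a set of length $o(1)$. Thus $\|V-m\|_1=(2-o(1))m$. In the norm $\|\cdot\|_W$, $V$ is within $o(1)$ of the sum of unit masses at $x_{n_0},\dots,x_{n_0+m-1}$. This list omits only $4T/k+o(T)$ of the points $x_0,\dots,x_{T-1}$.

Insert these estimates in \eqref{e:ideal}. Both formulas follow with an error of at most $|\mu|(CT/k+o(T))$, and $k$ is arbitrary.
\end{proof}

\begin{corollary}\label{c:q}
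Let $t=1/(2q)$, where $q\ge2$ and $2q+1$ is a prime with primitive root 2 (so $q=2,5,6,9,14,\dots$). Then
\[
\epsilon_\psi\sim\frac{2}{1-t}\,|\mu|L,\qquad \epsilon_\Psi\sim\frac{t}{2(1-t)}\,|\mu|L .
\]
\end{corollary}

\begin{proof}
Consider the points $z_j=(2j-1)t$, $1\le j\le q$, so that $z_1=t$ and $z_q=p$. If $2j\le q$, the rising branch sends $z_j$ to $z_{2j}$. Otherwise a falling branch sends it to $z_{2q+1-2j}$. This is the Queneau--Daniel permutation \cite{OEIS}: it multiplies $j$ by $\pm2$ modulo $2q+1$, with the sign of the slope.

As 2 is a primitive root, the orbit of $t$ runs through all $q$ points and $2^q\equiv-1$. The return to $p$ thus reverses orientation, and $t$ is not exceptional. Exactly one step in every $2q$ has unit slope, so $T=L/(1-t)+O(1)$. The $z_j$ are the midpoints of $q$ equal cells, so the integral in Theorem~\ref{t:ttm} is $T/(4q)+O(1)$.
\end{proof}

The tail simulated in \cite{CR} is the case $q=5$, and the corollary accounts for what was seen there. Asymptotically, its PDF error is only $10/9$ of that of the other two maps. Its CDF error is 9 times smaller than that of the TM, and between 4.5 and 9 times smaller than that of the BS.

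The advantage depends on the tail, however. For $t=1/5$ the orbit falls on the fixed point $3/5$, and Theorem~\ref{t:ttm} gives $\epsilon_\Psi\sim0.26\,|\mu|L$. This is worse than the BS without offset.

\section{Implementation issues}

When the PDF is what matters, little can be gained by reshaping the map. Consider maps with slopes at most 2 in modulus and $\epsilon_b=O(\mu)$. At leading order none of them beats the BS by more than a factor of two, and none beats it at all under the conditions of Theorem~\ref{t:floor}(b). A larger gain requires steeper branches or a smaller slope error. Offset cancellation does not help, since $\sigma$ appears in neither term of \eqref{e:pdf}.

When only the CDF matters, the orbit of the end points should be spread evenly. For the TTM, Corollary~\ref{c:q} lists tails that place it on an equally spaced grid. For example, $t=1/28$ lowers the constant from $1/18$ to $1/54$.

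The RBS with Levin's $\xi$ changes the order of the error. Its factor $\log^2L$ is to be compared with $L$ for the other maps of Table~\ref{tab}, and with $\sqrt L$ for a typical unimodal map \cite{dLS}. Like the TTM, it has two breakpoints and tolerates small errors of either sign. By \eqref{e:mod}, an error of order $\mu$ on $\xi$ acts as an offset, so only $L+O(1)$ binary digits of $\xi$ need to be realized.

These laws are asymptotic, and they assume an affine S/H characteristic without noise. A slope error of 1\% gives $L\approx6.6$, where the remainders need not be negligible and the ranking of the maps may differ. Two questions remain open: the constants for exceptional tails, and the best power of $\log L$ for the RBS, which \eqref{e:up} and \eqref{e:low} place between 1 and 2.

\end{document}
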